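# Few factors in a quasi-orthogonal decomposition come in commutant pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weiner proved that a quasi-orthogonal decomposition of $M_{n^2}$ into maximal abelian subalgebras and copies of $M_n$ cannot contain exactly 1 or 3 copies of $M_n$. We exclude every odd number up to $n+2$, with the single exception of five factors for $n=3$, which does occur. We also treat decompositions of any $M_N$ into arbitrary subalgebras. If at most $\sqrt N$ members are not maximal abelian, then these members are factors of dimension $N$ and come in commutant pairs. This threshold is sharp whenever $N$ is the square of a prime power.

## 1. Introduction

Write $M_N=M_N(\mathbb C)$ and let $\tau$ be its normalized trace. A *subalgebra* is a $*$-subalgebra containing $1$, and a *MASA* is a maximal abelian subalgebra. The commutant of $A$ is $A'$. Subalgebras $A,B$ are *quasi-orthogonal*, written $A\perp B$, if $\tau(ab)=\tau(a)\tau(b)$ for all $a\in A$, $b\in B$.

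A *decomposition* of $M_N$ is a family of pairwise quasi-orthogonal subalgebras, different from $\mathbb C1$ and $M_N$, that spans $M_N$. A family of factors is *paired* if it is a disjoint union of pairs $\{B,B'\}$.

### Previous results

Consider decompositions of $M_{n^2}$ into MASAs and $k$ copies of $M_n$.

* For $n=2$, the possible values of $k$ are $0,2,4$ (Petz, Szántó and Weiner [7]).
* For every $n\ge2$, we have $k\ne1,3$ (Weiner [9]). To my knowledge, no other value of $k$ has been excluded for any $n\geq 3$.
* For odd primes $n$, Ohno [5] realized $k=n^2+1$. Szántó [8] realized $k=n-1$ or $k=n+1$, according to $n \bmod 4$.

Several rigidity results are also known. Weiner [9] showed that a subalgebra of the span of two quasi-orthogonal subalgebras lies in one of them or is isomorphic to $\mathbb C^2$. Nietert, Szilágyi and Weiner [4] showed that a rank-one projection in the span of at most $\sqrt N$ quasi-orthogonal MASAs of $M_N$ belongs to one of them. Szántó [8] showed that, in $M_{n^2}$, the span of at most $n$ quasi-orthogonal copies of $M_n$ contains no rank-one projection, and the span of at most $n$ quasi-orthogonal MASAs contains no copy of $M_n$. None of these results covers a factor in the span of three or more factors.

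### New results

**Theorem A.** *Let $n\ge2$, and consider a decomposition of $M_{n^2}$ into MASAs and $k$ copies of $M_n$.*

1. *If $k\le n+1$, or if $n\ge5$ and $k=n+2$, then the factors are paired.*
2. *Consequently, if $k$ is odd, then $k\ge n+3$ or $(n,k)=(3,5)$.*
3. *For $n=3$, the values of $k$ that occur are exactly $0,2,4,5,6,7,8,9,10$.*

Together with [7], this shows that five factors occur if and only if $n=3$. The next theorem removes the assumptions on $N$ and on the types of the subalgebras.

**Theorem B.** *Suppose that exactly $k\ge1$ members of a decomposition of $M_N$ are not MASAs, and that either*

*(a) $k\le\sqrt N$, or*

*(b) $k\le\sqrt N+1$ and these $k$ members are factors, of arbitrary sizes.*

*Then $N=n^2$ for an integer $n$, and the $k$ members are paired copies of $M_n$. In particular, $k$ is even.*

The bound in (a) is sharp for $N=q^2$, for every prime power $q$. The bound in (b) is sharp for $N=9$, and it is within a factor of $2$ of optimal for infinitely many $N$. I do not claim that $n+3$ in Theorem A is optimal for large $n$.

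Up to unitary equivalence, every subalgebra has the form $\bigoplus_a M_{n_a}\otimes 1_{m_a}$. Call it *balanced* if $n_a/m_a$ is independent of $a$, and *standard* if $n_a=m_a$ for all $a$. MASAs are standard, as are copies of $M_n$ in $M_{n^2}$. Our main tool is the following.

**Theorem C.** *Let $A_1,\dots,A_\ell\subset M_N$ be pairwise quasi-orthogonal standard subalgebras, with $\ell\le\sqrt N$. Every standard subalgebra contained in $A_1+\dots+A_\ell$ equals one of the $A_j$.*

The proof of Theorem C is an operator-valued version of the spectral gap idea in [4]. Passing to commutants is the strategy of [9]. The case $k=n+2$ lies beyond the range of Theorem C. There we show that an unpaired family produces a finite abelian group carrying an action of a Clifford algebra that is too large for it.

## 2. Commutants

We use the inner product $\langle x,y\rangle=\tau(x^*y)$. The orthogonal projection $E_A$ onto a subalgebra $A$ is the trace-preserving conditional expectation. Put $P_A=E_A-E_{\mathbb C1}$. The symbol $\operatorname{Tr}$ denotes the ordinary trace of a linear map on $M_N$.

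If $A\perp B$, then $\langle ab,a_1b_1\rangle=\tau(a^*a_1b_1b^*)=\langle a,a_1\rangle\langle b,b_1\rangle$. Thus

$$\text{multiplication } A\otimes B\to M_N \text{ is an isometry.}\tag{1}$$

If $A$ is balanced of dimension $d$, then $n_a/m_a=d/N$, and $A'$ is balanced of dimension $N^2/d$. In particular, "standard" means "balanced of dimension $N$".

No novelty is claimed for the next lemma. Part (i) is a case of the trace formula in [9], and the method comes from [6, 10]. See also [3] for earlier work on the members of orthogonal decompositions.

**Lemma 1.** *(i) If $A\perp B$ are balanced, then $\operatorname{Tr}(E_{A'}E_{B'})=N^2/(\dim A\,\dim B)$. In particular, if both are standard, then $A'\perp B'$.*

*(ii) The members $A_1,\dots,A_m$ of a decomposition are balanced. With $d_j=\dim A_j$, we have*

$$\sum_j d_jP_{A_j'}=(m-1)I\quad\text{on the traceless matrices.}\tag{2}$$

*Proof.* Put $\Phi_A(x)=\sum_u uxu^*$, where $u$ runs over an orthonormal basis of $A$. This is independent of the basis. Computing with matrix units gives

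$$\Phi_A(x)=\sum_a \frac{Nn_a}{m_a}\,p_aE_{A'}(x),$$

where the $p_a$ are the minimal central projections of $A$. So $A$ is balanced exactly when $\Phi_A(1)$ is scalar, and then $\Phi_A=(\dim A)E_{A'}$.

(i) The map $x\mapsto wxw^*$ has trace $N^2|\tau(w)|^2$. Therefore

$$\operatorname{Tr}(\Phi_A\Phi_B)=N^2\sum_{u,v}|\tau(u)\tau(v)|^2=N^2.$$

In the standard case this gives $\operatorname{Tr}(P_{A'}P_{B'})=0$.

(ii) Orthonormal bases of the traceless parts of the $A_j$, together with $1$, form an orthonormal basis of $M_N$. Hence

$$\sum_j\Phi_{A_j}=(m-1)\,\mathrm{id}+N^2E_{\mathbb C1}.$$

Evaluate at $1$. The traceless parts of the elements $\Phi_{A_j}(1)\in A_j$ are orthogonal and sum to zero, so they vanish. Thus each $A_j$ is balanced, and (2) follows. ∎

If all members have dimension $N$, then they are standard and $m=N+1$. So (2) reads $\sum P_{A_j'}=I=\sum P_{A_j}$. Cancelling the MASAs, we find that the remaining members $B_j$ satisfy

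$$\sum_jP_{B_j'}=\sum_jP_{B_j}.\tag{3}$$

## 3. Rigidity

Let $A_1,\dots,A_\ell\subset M_N$ be pairwise quasi-orthogonal, with no bound on $\ell$ for now. Let $(e_{ab})_{a,b=1}^r$ be a system of matrix units in $A_1+\dots+A_\ell$, with each $e_{aa}$ of rank $r$. We do not assume $\sum e_{aa}=1$. Note that $r^2\le N$.

Work in $M_N\otimes M_r$, whose normalized trace is again denoted by $\tau$. Put $E_j=E_{A_j}\otimes\mathrm{id}$ and $E_0=E_{\mathbb C1}\otimes\mathrm{id}$, so that $E_iE_j=E_0$ for $i\ne j$. With $f_{ab}$ the usual matrix units of $M_r$, define

$$e=\frac1r\sum_{a,b}e_{ab}\otimes f_{ab},\qquad Z=Ne,\qquad Z_j=E_j(Z),\qquad \rho_j=E_0(Z_j^2),\qquad z_j=\|Z_j\|.$$

The element $e$ is a projection. We have $0\le Z_j\le N$ and $E_0(Z_j)=E_0(Z)=1$.

**Lemma 2.** *We have $\rho_j\ge1$, and*

$$Z-1=\sum_j(Z_j-1),\qquad \sum_j(\rho_j-1)=N-1,\tag{4}$$

$$Z_j(N-Z_j)\le(\ell-1)(N-\rho_j),\tag{5}$$

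$$z_j(N-z_j)\le(\ell-1)(N-1).\tag{6}$$

*Suppose also that the spectral projection of $Z_j$ for $z_j$ has trace at least $1/N$. Then either all $e_{ab}$ belong to $A_j$, or*

$$z_j^2\le(\ell-1)(N+z_j).\tag{7}$$

*Proof.* Put $X_j=Z_j-1$. The first identity in (4) holds because $Z\in(\sum A_j)\otimes M_r$. For $i\ne j$ we have $E_0(X_iX_j)=E_0(X_iE_i(X_j))=0$. Also $E_0(X_j^2)=\rho_j-1$, so $\rho_j\geq1$. The second identity now follows from $E_0((Z-1)^2)=N-1$.

Let $Y=Z-Z_j=\sum_{i\ne j}X_i$. Then $Y^2\le(\ell-1)\sum_{i\ne j}X_i^2$, because the difference is a sum of squares $(X_i-X_{i'})^2$. Apply $E_j$, using $E_j(Y^2)=NZ_j-Z_j^2$ and $E_j(X_i^2)=\rho_i-1$. This gives (5), and (6) follows since $\rho_j\ge1$.

Next multiply (5) by $Z_j\ge0$ and take traces. Since $E_0(Z_j)=1$, we have $\tau(Z_j\rho_j)=\tau(\rho_j)=\tau(Z_j^2)$. Thus

$$\tau\big(Z_j^2(N-Z_j)\big)\le(\ell-1)\big(N-\tau(Z_j^2)\big).$$

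Under the additional hypothesis this yields $z_j^2(N-z_j)\le(\ell-1)(N^2-z_j^2)$. If $z_j<N$, we obtain (7). If $z_j=N$, then $\tau(Z_j^2)\ge N=\tau(Z^2)$. As $E_j$ is an orthogonal projection, $Z=Z_j$, and so all $e_{ab}\in A_j$. ∎

**Proof of Theorem C.** We may assume $\ell\ge2$, so $N\ge4$. Let $C\subset\sum A_j$ be standard. Apply Lemma 2 to the matrix units of one simple summand $M_r\otimes1_r$ of $C$.

*Some $Z_j$ has a large eigenvalue.* By (4), there is $j$ such that

$$z:=z_j\ge\tau(Z_j^2)\ge1+\frac{N-1}{\ell}>\sqrt N .$$

By (6), $z(N-z)<\sqrt N(N-\sqrt N)$. Hence $z>N-\sqrt N$.

*Its spectral projection has trace at least $1/N$.* The eigenvalue $z$ occurs in some summand $(M_w\otimes1_w)\otimes M_r$ of $A_j\otimes M_r$. Let $p\otimes1$ be the unit of this summand, so $\tau(p)=w^2/N$. Minimal projections of the summand have trace $w/(Nr)$. Therefore

$$\frac{zw}{Nr}\le\tau\big(Z_j(p\otimes1)\big)=\tau\big(Z(p\otimes1)\big)=\frac N{r^2}\,\tau\Big(\sum_ae_{aa}\,p\Big)\le\frac{w^2}{r^2}.$$

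It follows that $w\ge rz/N>r-r/\sqrt N\ge r-1$. Thus $w\ge r$ and $w/(Nr)\ge1/N$.

*Inequality (7) fails.* It would give $z^2\le2(\ell-1)N$. If $\ell\ge3$, however, then

$$z^2>N(\sqrt N-1)^2\ge N(\ell-1)^2\ge2(\ell-1)N.$$

If $\ell=2$, then (6) and $z>1$ give $z\ge N-1$, so $z^2>2N$.

By Lemma 2, the chosen summand of $C$ lies in $A_j$. Two summands cannot lie in different $A_j$, since their units $p,p'$ would satisfy $0=\tau(pp')=\tau(p)\tau(p')$. So $C$ lies in a single $A_j$, and equality follows by dimension. ∎

**Corollary 3.** *Let $B_1,\dots,B_k\subset M_N$ be pairwise quasi-orthogonal standard subalgebras, none a MASA, that satisfy (3). Suppose that $k\le\sqrt N$, or that all are factors and $k\le\sqrt N+1$. Then they are paired factors.*

*Proof.* By (3), the standard algebra $B_i'$ lies in $\sum_jB_j$. If $B_i$ is a factor, then $B_i'\perp B_i$, so $B_i'\subset\mathbb C1+\sum_{j\ne i}B_j$, which in particular forces $k\geq2$. In either case, Theorem C gives $B_i'=B_j$ for some $j$. Here $j\ne i$, because $B_i$ is not a MASA. The center of $B_i$ is therefore $B_i\cap B_j=\mathbb C1$, and $B_j'=B_i$. ∎

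## 4. Members of smaller dimension

The next lemma is an analogue of the bounds on the "tail" of a vector space partition [2].

**Lemma 4.** *Suppose that a decomposition of $M_N$ consists of $N+1-\delta$ members of dimension $N$ and $s\ge1$ members of smaller dimension. Then $\delta\ge1$ and $s>\sqrt N$. If $\delta\ge2$, then $s>\sqrt N+1$.*

*Proof.* The traceless parts of the small members have total dimension $\delta(N-1)$. Hence $1\le\delta<s$. Put $t=s-\delta\ge1$ and $\mu=N+1-\delta$. The total number $m$ of members satisfies $m-1=N+t$.

Let $B$ be a small member of largest dimension $b$. Then

$$b_0:=1+\frac{\delta(N-1)}s\le b\le N-1.$$

Let $U=\sum P_{A'}$, summed over the members $A$ of dimension $N$, and let $P=P_{B'}$. By Lemma 1, $U$ is a projection, and

$$\operatorname{Tr}P=N^2/b-1,\qquad \operatorname{Tr}(PU)=\mu(N-b)/b.$$

On the traceless matrices, (2) gives $bP\le T:=(N+t)I-NU$. The operator $T$ is positive and invertible, with $T^{-1}=(I+\frac NtU)/(N+t)$. Thus $b\|T^{-1/2}P\|^2\le1$, that is, $bPT^{-1}P\le P$. Taking traces,

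$$\frac{N\mu(N-b)}t\le(N+t-b)\operatorname{Tr}P<(N+t-b)\frac{N^2}b.$$

This rearranges to

$$g(b)<t^2,\qquad\text{where } g(x)=\Big(\frac{\mu x}N-t\Big)(N-x).\tag{8}$$

Suppose the lemma is false. We claim that

$$st\le N-1\qquad\text{and}\qquad \mu\delta/s\ge t+1.\tag{9}$$

There are two cases.

* If $s\le\sqrt N$, then $st\le s(s-1)\le N-1$ and $\mu\delta\ge N\ge s^2\ge s(t+1)$.
* If $\delta\ge2$ and $s\le\sqrt N+1$, then $st\le s(s-2)\le N-1$. Also $2\le\delta\le\sqrt N\le N-1$, so $\mu\delta\ge2(N-1)\ge2st\ge s(t+1)$.

Since $b_0>\delta N/s$ and $N-b_0=t(N-1)/s$, (9) gives $g(b_0)\ge t^2$. Moreover,

$$g(N-1)\ge\mu-1-t=N-s\ge s(t-1)+1\ge t^2.$$

As $g$ is concave, $g(b)\ge t^2$. This contradicts (8). ∎

**Proof of Theorem B.** Let the decomposition have $m$ members, of dimensions $d_j$. Each $P_{A_j'}$ is nonzero, so (2) gives $d_j\le m-1$. Hence $N^2-1\le m(m-2)$, and $m\ge N+1>k$. Thus some member is a MASA, and (1) shows that all $d_j\le N$.

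Suppose that $s\ge1$ members have dimension less than $N$. Since $s\le k$, Lemma 4 shows that we are in case (b), that $\delta=1$, and that $\sqrt N<s\le k\le\sqrt N+1$. So $s=k$, and there are exactly $N$ MASAs.

Weiner's completion theorem [10] states that any $N$ pairwise quasi-orthogonal MASAs of $M_N$ extend to a decomposition into $N+1$ MASAs. Our $k$ factors would lie in the additional MASA, which is impossible because they are noncommutative.

Therefore all members have dimension $N$. Now (3) and Corollary 3 apply, and a factor of dimension $N$ is a copy of $M_n$ with $N=n^2$. ∎

This also proves Theorem A(1) for $k\le n+1$.

## 5. The case of $n+2$ factors

Throughout this section, $n\ge5$ and $N=n^2$. We first describe what happens one step beyond the range of Theorem C.

**Lemma 5.** *Let $A_1,\dots,A_{n+1}\subset M_N$ be pairwise quasi-orthogonal copies of $M_n$. Let $C\subset\sum A_j$ be a copy of $M_n$ different from all of them. Then $\dim(C\cap A_j)=n$ for every $j$.*

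*Proof.* Apply Lemma 2 to the matrix units of $C$, with $r=n$ and $\ell=n+1$. Every nonzero projection of $A_j\otimes M_n\cong M_N$ has trace at least $1/N$, so (7) holds. Adding (6) and (7) gives $z_j(N-n)<2nN$. Hence $z_j<2N/(n-1)\le N/2$.

By (5),

$$(N/2-Z_j)^2\ge N^2/4-nN+n\rho_j>0.$$

The square root is operator monotone, so

$$Z_j\le H_j:=N/2-\big(N^2/4-nN+n\rho_j\big)^{1/2}\in1\otimes M_n.$$

Applying $E_0$ gives $H_j\ge1$. Also $H_j<N/2$ and $\rho_j=N-H_j(N-H_j)/n$. From $Z_j\le H_j$ we obtain $Z_j^{1/2}H_j^{-1}Z_j^{1/2}\le1$. Consequently,

$$\tau(\rho_jH_j^{-1})=\tau(Z_j^2H_j^{-1})\le\tau(Z_j)=1.\tag{10}$$

For real $1\le h<N/2$ and $\rho=N-h(N-h)/n$, direct calculation gives

$$\frac\rho h-1=\frac{(n-h)(N-h)}{nh},\qquad \rho-n=\lambda(h)\Big(\frac\rho h-1\Big),\qquad\text{where }\lambda(h)=h-\frac{nh}{N-h}.$$

On this interval $\lambda>0$ and $\lambda'(h)=1-nN/(N-h)^2>1-4/n>0$. Since $\rho/h-1$ has the sign of $n-h$, we get

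$$\rho-n\le\lambda(n)(\rho/h-1),$$

with equality only at $h=n$. Apply this to each $H_j$ by functional calculus. By (4) and (10),

$$0=\sum_j\tau(\rho_j-n)\le\lambda(n)\sum_j\big(\tau(\rho_jH_j^{-1})-1\big)\le0.$$

Therefore $H_j=n$ and $\rho_j=n$ for all $j$. Now $0\le Z_j\le n$ and $\tau(Z_j(n-Z_j))=0$, so $Z_j=nQ_j$ for a projection $Q_j$.

By (4), $\sum_jQ_j=1+ne$. This sum equals $n+1$ on the range of $e$, so $Q_j\ge e$ for all $j$. The projections $Q_j-e$ sum to the projection $1-e$, so they are mutually orthogonal. Hence $Z_iZ_j=Z$ for $i\ne j$.

Take the normalized trace over the second tensor factor in this identity. With $u$ running over the orthonormal basis $\{\sqrt n\,e_{ab}\}$ of $C$, we obtain $\sum_uE_{A_i}(u)E_{A_j}(u)^*=1$. By the injectivity in (1),

$$\sum_uE_{A_i}(u)\otimes E_{A_j}(u)^*=1\otimes1.$$

Apply $\tau(x^*\,\cdot)\otimes\tau(\cdot\,y)$ for traceless $x\in A_i$ and $y\in A_j$. The result is $\langle x,E_Cy\rangle=0$. So $P_{A_i}P_CP_{A_j}=0$ for $i\ne j$. Since $P_C\le\sum P_{A_j}$, the projection $P_C$ commutes with each $P_{A_j}$. Thus

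$$\dim(C\cap A_j)=\operatorname{Tr}(E_CE_{A_j})=\sum_u\langle E_{A_j}u,E_{A_j}u\rangle=\tau(Z_j^2)=n.\qquad∎$$

**Proof of Theorem A(1) for $k=n+2$.** Let $B_0,\dots,B_{n+1}$ be the factors. They satisfy (3), and their commutants are pairwise quasi-orthogonal. If $B_i'=B_j$ for some $i,j$, cancel this pair in (3) and apply Corollary 3 to the other $n$ factors.

Assume from now on that there is no such pair. We derive a contradiction. Since $B_j'\subset\sum_{i\ne j}B_i$, Lemma 5 shows that

$$D_{ij}:=B_i\cap B_j'\qquad(i\ne j)$$

has dimension $n$. Below, $i,j,l$ always denote distinct indices.

**Step 1. $D_{ij}$ is a MASA of both $B_i$ and $B_j'$.**

For fixed $i$, the $n+1$ algebras $D_{ij}$ are pairwise quasi-orthogonal. By dimension they form a decomposition of $B_i\cong M_n$. By Lemma 1(ii) they are standard in $B_i$. Hence they are balanced in $M_N$, and their relative commutants in $B_i$ have dimension $n$.

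Let $D=D_{ij}$. As $D\perp B_l$, Lemma 1(i) gives $\operatorname{Tr}(E_{D'}E_{B_l'})=n$. Since $D'\supset B_j$, the intersection $D'\cap B_l'$ contains the $n$-dimensional algebra $D_{jl}$. It follows that $E_{B_l'}E_{D'}=E_{D_{jl}}$.

If $x\in B_i\cap D'$ is traceless, then $E_{B_l'}x=E_{D_{jl}}x=0$, because $B_i\perp B_j$. So $x$ is orthogonal to $D_{il}$ for all $l\ne i,j$, and hence $x\in D$. By dimension, $B_i\cap D'=D$. Thus $D$ is abelian of dimension $n$, which proves the claim.

**Step 2. Each $D_{ji}$ is spanned by a distinguished group of unitaries.**

Fix $i,j$, and let $p_1,\dots,p_n$ be the minimal projections of $D_{ij}$. Since $B_j$ commutes with $D_{ij}$, and $M_N\cong B_i\otimes B_i'$, we can write

$$b=\sum_{x=1}^np_x\,\pi_x(b)\qquad(b\in B_j).$$

The maps $\pi_x:B_j\to B_i'$ are unital $*$-homomorphisms, hence isomorphisms. They fix $D_{ji}$ pointwise. As $D_{ji}$ is a MASA of $B_i'$, there are unitaries $w_x\in D_{ji}$ with $\pi_x=\operatorname{Ad}w_x\circ\pi_1$. Put

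$$G_{ji}=\bigcup_x\mathbb Tw_x,$$

where $\mathbb T$ is the group of unimodular scalars.

For any $l\ne i,j$, the algebra $D_{jl}$ commutes with $D_{li}$, which is a MASA of $B_i'$. Hence $\pi_x(D_{jl})=D_{li}$ for all $x$, and each $w_x$ normalizes $D_{li}$.

Let $f$ be a minimal projection of $D_{li}$, and let $b=\pi_1^{-1}(f)\in D_{jl}$. Since $B_l'\perp B_i'$,

$$\frac1n\,1=E_{B_i'}(b)=\frac1n\sum_xw_xfw_x^*.$$

So the $w_xfw_x^*$ run through the $n$ minimal projections of $D_{li}$.

Let $v\in D_{ji}$ be any unitary normalizing $D_{li}$. We have $\tau(vf)=\tau(v)\tau(f)$, and $f$ is minimal in $B_i'$. If $v$ fixes $f$ under conjugation, then $vf\in\mathbb Tf$, so $|\tau(v)|=1$ and $v$ is scalar. If $v$ moves $f$, then $fvf=0$, so $\tau(v)=0$.

It follows that, for every $l\neq i,j$, the set $G_{ji}$ is the group of all unitaries in $D_{ji}$ normalizing $D_{li}$. It consists of $n$ mutually orthogonal cosets of $\mathbb T$, and so it spans $D_{ji}$.

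**Step 3. These groups commute up to scalars.**

A group commutator of elements of $G_{ji}$ and $G_{li}$ lies in $D_{ji}\cap D_{li}=\mathbb C1$. Thus

$$G_{ji}\text{ and }G_{li}\text{ commute up to scalars.}\tag{11}$$

For $h\in G_{li}$, we therefore have

$$\pi_1^{-1}(h)=\sum_xp_xw_xhw_x^*=uh\quad\text{for a unitary }u\in D_{ij}.\tag{12}$$

The algebras $D_{ij},D_{jl},D_{li}$ commute and are pairwise quasi-orthogonal. Let $\Gamma$ be the group of unitary triples $(u,v,h)\in D_{ij}\times D_{jl}\times D_{li}$ with $uvh=1$. By (12), the group of third coordinates of $\Gamma$ contains $G_{li}$.

If one entry of such a triple is scalar, then all are. Otherwise $|\tau(v)|<1$, and

$$|\tau(h)|=|\tau(u)||\tau(v)|=|\tau(h)||\tau(v)|^2$$

forces $\tau(h)=0$. A third coordinate outside $G_{li}$ would thus be orthogonal to $G_{li}$, which spans $D_{li}$. So the group of third coordinates is exactly $G_{li}$. By cyclic symmetry in $(i,j,l)$, the groups of first and second coordinates are $G_{ij}$ and $G_{jl}$.

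Using (12) again and counting cosets of $\mathbb T$, we get

$$G_{jl}=\pi_1^{-1}(G_{li})\subset G_{ij}G_{li}.\tag{13}$$

Since $\pi_1$ fixes $G_{ji}$ pointwise, (11) now shows that $G_{ji}$ and $G_{jl}$ also commute up to scalars.

Let $G$ be generated by all the $G_{0j}\subset B_0$ and all the $G_{j0}\subset B_0'$. By what we have shown, $V=G/\mathbb T$ is abelian. By (13) with $i=0$, the group $G$ contains every $G_{jl}$.

**Step 4. Relations between endomorphisms of $V$.**

By (1), $G_{ij}G_{il}$ spans $B_i$ and $G_{ji}G_{li}$ spans $B_i'$. In particular $G$ spans $M_N$. A nonscalar $g\in G$ is therefore conjugate to $\zeta g$ for some scalar $\zeta\ne1$, and so it is traceless. Distinct cosets of $\mathbb T$ in $G$ are thus orthogonal.

Consequently $|V|=N^2$, and the subgroups

$$L_i=(G\cap B_i)/\mathbb T,\qquad L_i'=(G\cap B_i')/\mathbb T$$

have order $N$. In additive notation, $V=L_i\oplus L_i'=L_i\oplus L_j$. Let $\theta_i$ be the projection of $V$ onto $L_i$ along $L_i'$. We claim that

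$$(\theta_i+\theta_j-1)^2=0.\tag{14}$$

The map $\nu=\theta_i+\theta_j-1$ vanishes on $L_i\cap L_j'$ and on $L_j\cap L_i'$. On $L_j$ it agrees with $\theta_i$. Write $g\in G\cap B_j$ as $g=uh$, with $u\in G\cap B_i$ and $h\in G\cap B_i'$. Both $g$ and $h$ commute with $D_{ij}$, so $u\in D_{ij}$ by Step 1. Thus $\nu(L_j)\subset L_i\cap L_j'$. Symmetrically, $\nu(L_i)\subset L_j\cap L_i'$. This proves (14).

**Step 5. The contradiction.**

Choose a prime $p$ dividing $n$, taking $p=2$ if $n$ is even. Let $p^a$ be the largest power of $p$ dividing $n$. The $\theta_i$ act on the $\mathbb F_p$-space $W=V/pV$, and $1\le\dim W\le4a$.

We use the following standard fact, valid in every characteristic [1, §11]. The Clifford algebra of a quadratic form of even dimension $d$ with nondegenerate polar form is central simple of dimension $2^d$.

If $n$ is odd, put $\sigma_i=2\theta_i-1$ for $0\le i\le n$. By (14),

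$$\sigma_i^2=1,\qquad\sigma_i\sigma_j+\sigma_j\sigma_i=-2.$$

These are the Clifford relations for the Gram matrix $2I-J$ of even size $n+1$, where $J$ is the all-ones matrix. Its determinant $2^n(1-n)$ is nonzero in $\mathbb F_p$.

If $n$ is even, put $\nu_j=\theta_0+\theta_j-1$ for $1\le j\le n$. Any two idempotents satisfy $(\theta_i-\theta_j)^2+(\theta_i+\theta_j-1)^2=1$. So (14) gives, on $W$,

$$\nu_j^2=0,\qquad\nu_i\nu_j+\nu_j\nu_i=1.$$

These are Clifford relations with polar matrix $I+J$ of even size $n$. This matrix is its own inverse over $\mathbb F_2$.

In both cases a simple algebra of dimension at least $2^n$ embeds in $\operatorname{End}W$. Hence $2^n\le16a^2$. This is false for $n=5,6,7$, where $a=1$. It is also false for $n\ge8$, where $2^n>16(\log_2n)^2$. ∎

Theorem A(2) follows: if $k=n+2$ is odd, then $n=3$ or $n\ge5$.

## 6. Examples and sharpness

### Sharpness of Theorem B(a)

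Let $q$ be a prime power. Then $M_{q^2}$ has a decomposition into MASAs [11]. Identify one MASA with the algebra of functions on $\mathbb F_q^2$. Replace it by the $q+1$ algebras of functions that are constant on the lines of a given direction. The new decomposition has exactly $q+1=\sqrt N+1$ members that are not MASAs, and none of them is a factor. For even $q$, their number is also odd.

### Decompositions from spreads

We use the standard Weyl operator construction, as in [5, 8]. Let $q$ be an odd prime power, $\omega$ a nondegenerate alternating form on $\mathbb F_q^4$, and $\chi$ a nontrivial additive character of $\mathbb F_q$. There is an orthonormal basis of unitaries $(W_v)_{v\in\mathbb F_q^4}$ of $M_{q^2}$ with

$$W_0=1,\qquad W_vW_{v'}\in\mathbb TW_{v+v'},\qquad W_vW_{v'}=\chi(\omega(v,v'))W_{v'}W_v.$$

For a two-dimensional subspace $L$, the span of $\{W_v:v\in L\}$ is a MASA if $\omega|_L=0$, and a copy of $M_q$ otherwise. A *spread*, meaning $q^2+1$ such subspaces with pairwise zero intersection, therefore gives a decomposition.

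For $T\in M_2(\mathbb F_q)$, put $L_T=\{(x,Tx):x\in\mathbb F_q^2\}$, and put $L_\infty=0\oplus\mathbb F_q^2$. Write $[x,x']=\det(x,x')$. For $a,b\in\mathbb F_q$ and $K\in M_2(\mathbb F_q)$, define

$$\omega\big((x,y),(x',y')\big)=a[x,x']+b[y,y']+[x,Ky']-[x',Ky].$$

Its Pfaffian is $ab-\det K$, which is nonzero in all the examples below. The subspace $L_\infty$ gives a factor exactly when $b\ne0$. The subspace $L_T$ gives a factor exactly when

$$f(T):=a+b\det T+\operatorname{tr}(KT)\ne0.$$

Fix a nonsquare $\varepsilon$, and put

$$F=\left\{\begin{pmatrix}u&\varepsilon v\\v&u\end{pmatrix}:u,v\in\mathbb F_q\right\}\cong\mathbb F_{q^2},\qquad \kappa=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$

The *regular spread* consists of $L_\infty$ and the $L_T$ with $T\in F$. The classical *derived spread* replaces $L_T$ by $L_{T\kappa}$ for the $q+1$ elements $T\in F$ with $\det T=-\varepsilon$. To see that it is a spread, identify $\mathbb F_q^2$ with $F$, so that $\kappa$ is conjugation. The old and the new subspaces both partition the nonzero vectors $(x,y)$ with $\operatorname{Norm}y=-\varepsilon\operatorname{Norm}x$.

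The derived spread gives two decompositions, which are versions of those in [8] and [5].

* Take $(a,b,K)=(0,0,\kappa)$. Then $f=0$ on $F$, and $f(T\kappa)=2u$ vanishes for exactly two of the new subspaces. There are $q-1$ factors.
* Take $(a,b,K)=(\varepsilon,1,0)$. Then $f\ne0$ on the retained elements of $F$, and $f(T\kappa)=2\varepsilon$ on the new ones. All $q^2+1$ members are factors.

The first example shows that the range of Theorem A(1) contains decompositions with $k>0$ for every odd prime power $n$. Each of its factors lies in the span of the $q+1$ MASAs that were replaced. Hence the bound in Theorem C is sharp for $N=q^2$.

Now let $q=r^2$, with $r$ an odd prime power. In the first example, replace one factor by $r^2+1$ copies of $M_r$, using the second example. The result is a decomposition of $M_N$, $N=q^2$, into MASAs and an odd number $2\sqrt N-1$ of factors. So the bound in Theorem B(b) is within a factor of $2$ of optimal for these $N$.

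### Proof of Theorem A(3)

A decomposition of the given kind for $n=3$ has ten members, and $k=1,3$ are excluded by part (1). Take $q=3$. On the regular spread, the choices

$$(a,b,K)=(0,0,\kappa),\quad(0,0,1),\quad(1,0,\kappa)$$

give $k=0,6,9$, respectively. The second example above gives $k=10$.

For the remaining values, let

$$\mathbf i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\mathbf j=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\quad\text{in }M_2(\mathbb F_3).$$

They satisfy $\mathbf i^2=\mathbf j^2=-1$ and $\mathbf{ij}=-\mathbf{ji}$, and

$$\det(c_0+c_1\mathbf i+c_2\mathbf j+c_3\mathbf{ij})=c_0^2+c_1^2+c_2^2+c_3^2.$$

So the nine matrices $0,\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf{ij}$ have invertible differences. Together with $L_\infty$, their graphs form a spread.

For $w\in\{1,2,4\}$, let $K$ be the sum of the first $w$ of $1,\mathbf i,\mathbf j,\mathbf{ij}$, and take $b=0$. The Pfaffian is $-w\ne0$. On the nine matrices, $\operatorname{tr}(KT)$ takes each of the values $1$ and $-1$ exactly $w$ times, and is zero otherwise. The number of factors is therefore as follows.

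| | $w=1$ | $w=2$ | $w=4$ |
|---|---|---|---|
| $a=0$: $k=2w$ | 2 | 4 | 8 |
| $a=1$: $k=9-w$ | 8 | 7 | 5 |

Thus every $k\in\{0,2,4,5,6,7,8,9,10\}$ occurs. The value $k=5$ also shows that Theorem B(b) is sharp for $N=9$. ∎
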